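\documentclass[12pt,a4paper]{article}
\usepackage{fullpage,amsfonts,amssymb,amsmath}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\heading}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak}
\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE RESIDUAL FINITENESS OF MAX-MIN RELATIVE
ONE-RELATOR GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.} Let $G=\langle \x,H;R\rangle$ be a relative
one-relator group whose relator has a skeleton with the unique max-min
property. Pride proved that $H$ embeds in $G$, and that $G$ is residually
finite exactly when $H$ is (Theorem 1). We give a short proof. A single
substitution exhibits $G$ as a retract of the mapping torus of an
automorphism which moves only finitely many generators (Theorem 2), and the
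pigeonhole principle does the rest. The same argument works under a weaker
hypothesis on the skeleton (Theorem 3).

\medskip
\noindent\textit{2020 Mathematics Subject Classification.} Primary 20E26,
20F05; Secondary 20E06.

\medskip
\noindent\textit{Key words and phrases.} Residual finiteness, relative
presentation, one-relator group, unique max-min property, retract, mapping
torus.

\heading{1 Introduction}

Residual finiteness holds for many one-relator groups, but not for all.

The first counterexamples were found by Baumslag and Solitar [1]. In the
positive direction, Wise [10] has settled the case of groups with torsion,
and Sapir and \v{S}pakulov\'a [9] have shown that almost all one-relator
groups on at least three generators are residually finite. Our subject is a
theorem of Pride [8], in which the relator may have coefficients in an
arbitrary group.

Write $F(\x)$ for the free group on a set $\x$. Fix a group $H$, put
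$A=H*F(\x)$, and consider an expression
$$
R=x_1^{\varepsilon_1}h_1x_2^{\varepsilon_2}h_2\cdots x_r^{\varepsilon_r}h_r
\qquad(r\geq1,\ x_j\in\x,\ \varepsilon_j=\pm1,\ h_j\in H).
$$
The {\it relative presentation} $\langle\x,H;R\rangle$ defines the group
$G=A/\ncl{R}$, which comes with a {\it natural homomorphism}
$\nu:H\rightarrow G$. The {\it skeleton} of $R$ is the possibly unreduced
word $W=x_1^{\varepsilon_1}x_2^{\varepsilon_2}\cdots x_r^{\varepsilon_r}$.
The {\it unique max-min property} is a condition on $W$ alone, and is
recalled in \S2. Neither $H$ nor $\x$ is subject to any finiteness
assumption.

\medskip
\noindent{\bf Theorem 1} (Pride [8, Theorem 1]). {\it Suppose that $W$ has
the unique max-min property. Then}:

(i) {\it $\nu:H\rightarrow G$ is injective};

(ii) {\it $G$ is residually finite if and only if $H$ is residually finite.}

\medskip
We will obtain this from the following description of $G$.

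\medskip
\noindent{\bf Theorem 2} {\it Suppose that $W$ has the unique max-min
property. Then for some $n\geq1$ there are an automorphism $\alpha$ of
$B=A*F(y_0,\ldots,y_{n-1})$, fixing $A$ pointwise, and homomorphisms
$$
\mu:G\rightarrow B\rtimes_\alpha\Z,\qquad
\rho:B\rtimes_\alpha\Z\rightarrow G,
$$
such that $\rho\mu=\id_G$ and $\mu\nu$ is the inclusion of $H$.}

\medskip
The plan of realising $G$ as a retract of a cyclic extension of a free
product is Pride's, and his is the only earlier proof of Theorem 1 known to
us. It begins with two embeddings, one to make all weights equal to $1$ and
one to bring a common letter to the maximum and the minimum. It then passes
to an infinite cyclic cover of a 2-complex of groups, collapses a maximal
tree, and forms an HNN extension of the resulting group. This extension is
identified with a free product by a two-sided recursion through infinitely
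many relators. Separate arguments deal with skeletons of height one, with
infinite $\x$, and with infinitely generated $H$.

Here the new generators are adjoined at the outset, one of them commuting
with the whole of $A$. We then have only to rewrite one relator and
eliminate one generator (\S3). No preliminary embeddings, covers or
recursion are needed, and the three special cases do not arise. The one
result that we quote is also used in [8]:

\medskip
\noindent$(*)$ {\it The free product of a residually finite group and a free
group of any rank is residually finite} (Gruenberg [3]).

\medskip
Several of the ingredients are borrowed. Attaching a new letter to the ends
of old ones, and killing it to get a retraction, comes from [8, Lemma 2].
The substitution $x\mapsto xt^{\theta(x)}$ appears in [9, \S2]. Rewriting
with subscripts goes back to Magnus [5], and solving for the extreme
subscripts is familiar from Moldavanskii [7] and Brown [2]. The counting in
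\S4 is a relative form of Mal'cev's argument for split extensions of
finitely generated groups [6]. We mention also Linton's theorem [4] that
every finitely generated free-by-cyclic group is a retract of one whose free
kernel has finite rank. It is akin to Theorem 2 with $H$ free, but does not
address general $H$.

The proof shows that the extremes of $W$ as a whole are not important. It is
enough that some letter has a unique lowest occurrence, and some letter a
unique highest one. We call this the {\it letterwise max-min property}
(\S5). Its one-sided version, for ordinary presentations, is the hypothesis
used in [9, \S2].

\medskip
\noindent{\bf Theorem 3} {\it The conclusions of Theorems 1 and 2 hold
whenever $W$ has the letterwise max-min property.}

\heading{2 Max-min property}

Given a {\it weight function} $\theta:\x\rightarrow\Z$, put
$$
\phi(j)=\varepsilon_1\theta(x_1)+\cdots+\varepsilon_j\theta(x_j)
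\qquad(0\leq j\leq r).
$$
Call $\theta$ {\it admissible} if $\phi(r)=0$, and {\it strict} if it never
takes the value $0$. (In [8] the weights must also generate $\Z$. We will
not need this.) The word $W$ has the {\it unique max-min property} if, for
some strict admissible $\theta$, the restriction of $\phi$ to
$\{1,\ldots,r\}$ is greatest at exactly one point $k$ and least at exactly
one point $l$, and moreover $x_k\neq x_{k+1}$ and $x_l\neq x_{l+1}$, where
$x_{r+1}$ means $x_1$.

Replacing a generator $x$ by $x^{-1}$, and its weight by $-\theta(x)$, does
not alter $\phi$. Permuting the blocks $x_j^{\varepsilon_j}h_j$ cyclically
conjugates $R$, and changes $\phi$ by a cyclic shift and an additive
constant. We may therefore assume that all weights are positive and that
$l=r$. Put $n=\phi(k)$. Since $\phi(1)\neq0=\phi(r)$, we have $n\geq1$ and
$0<k<r$. The hypothesis now reads
$$
0<\phi(j)<n\quad(j\neq0,k,r),\qquad x_1\neq x_r,\qquad x_k\neq x_{k+1}.
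\eqno{(1)}
$$
As $\phi$ rises at the first and $k$th steps, we have
$\varepsilon_1=\varepsilon_k=1$.

Let $m_j$ be the smaller, and $M_j$ the larger, of $\phi(j-1)$ and $\phi(j)$
$(1\leq j\leq r)$. Thus $M_j-m_j=\theta(x_j)$.

\heading{3 A construction}

Let $\langle t\rangle$ and $\langle y\rangle$ be infinite cyclic groups, and
put
$$
L=(A\times\langle t\rangle)*\langle y\rangle,\qquad
y_i=t^iyt^{-i}\quad(i\in\Z).
$$
Let $p,q:\x\rightarrow\{0,1\}$ be the indicator functions of the letters
$x_1$ and $x_k$ respectively (these letters may coincide). Define a
homomorphism $\sigma:A\rightarrow L$ by
$$
h\mapsto h\quad(h\in H),\qquad
x\mapsto y^{p(x)}\,x\,t^{\theta(x)}\,y^{q(x)}\quad(x\in\x).
$$
Informally, $t$ records height, while $y$ marks the bottom of every
occurrence of $x_1$ and the top of every occurrence of $x_k$.

\medskip
\noindent{\bf Lemma 1} {\it We have $\sigma(R)=y_0Uy_nV$, where $U,V$ are
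words in elements of $A$ and $y_1^{\pm1},\ldots,y_{n-1}^{\pm1}$.}

\medskip
\noindent{\bf Proof.} Since $t$ commutes with $x_j$,
$$
t^{m_j}\sigma(x_j)t^{-M_j}=y_{m_j}^{p(x_j)}\,x_j\,y_{M_j}^{q(x_j)}.
$$
Whichever sign $\varepsilon_j$ has, the $\varepsilon_j$th power of the left
side is $t^{\phi(j-1)}\sigma(x_j)^{\varepsilon_j}t^{-\phi(j)}$. Also $t$
commutes with $h_j$, and $\phi(0)=\phi(r)=0$. Multiplying in order, we get
$$
\sigma(R)=\prod_{j=1}^r
\left(y_{m_j}^{p(x_j)}\,x_j\,y_{M_j}^{q(x_j)}\right)^{\varepsilon_j}h_j.
\eqno{(2)}
$$
By (1), all the subscripts $m_j,M_j$ lie strictly between $0$ and $n$,
except for $m_1=m_r=0$ and $M_k=M_{k+1}=n$. Now $p(x_1)=1$, $p(x_r)=0$ and
$\varepsilon_1=1$, so $y_0$ occurs just once in (2), at the beginning and
with exponent $1$. Likewise $q(x_k)=1$, $q(x_{k+1})=0$ and
$\varepsilon_k=1$, so $y_n$ occurs just once, with exponent $1$.
\hfill$\square$

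\medskip
For example, if $R=xh_1zh_2x^{-1}h_3z^{-1}h_4$ and both weights are $1$,
then $\sigma(x)=yxt$, $\sigma(z)=zty$, and
$$
\sigma(R)=y_0\,(xh_1z)\,y_2\,(h_2x^{-1}y_1^{-1}h_3y_1^{-1}z^{-1}h_4).
$$

\noindent{\bf Lemma 2} {\it Let $S=y_0Uy_n^{\delta}V$, where $n\geq1$,
$\delta=\pm1$, and $U,V$ are words in elements of $A$ and
$y_1^{\pm1},\ldots,y_{n-1}^{\pm1}$. Then
$B=A*F(y_0,\ldots,y_{n-1})$ has an automorphism $\alpha$, fixing $A$
pointwise, such that $L/\ncl{S}\cong B\rtimes_\alpha\langle t\rangle$ by an
isomorphism which is the identity on $A$.}

\medskip
\noindent{\bf Proof.} The group $L/\ncl{S}$ is presented by adjoining to $A$
the generators $t,y_0,\ldots,y_n$ and the relations
$$
tat^{-1}=a\ \ (a\in A),\qquad ty_it^{-1}=y_{i+1}\ \ (0\leq i<n),\qquad
y_n=(Vy_0U)^{-\delta}.
$$
Use the last relation to eliminate $y_n$. What remains is
$\langle B,t;\ tbt^{-1}=\alpha(b)\ (b\in B)\rangle$, where $\alpha$ is the
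endomorphism of $B$ given by
$$
a\mapsto a\ \ (a\in A),\qquad y_i\mapsto y_{i+1}\ \ (0\leq i<n-1),\qquad
y_{n-1}\mapsto(Vy_0U)^{-\delta}.
$$
This is the cyclic permutation of $y_0,\ldots,y_{n-1}$, followed by the map
which sends $y_0$ to $(Vy_0U)^{-\delta}$ and fixes $A$ and the other $y_i$.
The second map fixes $U$ and $V$, so it has the inverse
$y_0\mapsto V^{-1}y_0^{-\delta}U^{-1}$. Hence $\alpha$ is an automorphism,
and the presentation is that of $B\rtimes_\alpha\langle t\rangle$.
\hfill$\square$

\medskip
\noindent{\bf Proof of Theorem 2.} By Lemmas 1 and 2 we can identify
$\hat G=L/\ncl{\sigma(R)}$ with $B\rtimes_\alpha\langle t\rangle$. Let
$\pi:L\rightarrow A$ be the homomorphism which fixes $A$ and kills $t$ and
$y$. Then $\pi\sigma=\id_A$, and in particular $\pi(\sigma(R))=R$. So
$\sigma$ and $\pi$ induce homomorphisms $\mu:G\rightarrow\hat G$ and
$\rho:\hat G\rightarrow G$ with $\rho\mu=\id_G$. Since $\sigma$ fixes $H$,
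the map $\mu\nu$ is the inclusion of $H$. \hfill$\square$

\heading{4 Proof of Theorem 1}

By Theorem 2 both $\mu\nu$ and $\mu$ are injective, so we have embeddings
$$
H\stackrel{\nu}{\longrightarrow}G\stackrel{\mu}{\longrightarrow}
\hat G=B\rtimes_\alpha\langle t\rangle.
$$
This gives (i). Residual finiteness passes to subgroups, so for (ii) it is
enough to show that if $H$ is residually finite, then each $g\neq1$ in
$\hat G$ lies outside some subgroup of finite index.

If $g\notin B$, this is clear because $\hat G/B\cong\Z$. So let $g\in B$. By
$(*)$ there is a homomorphism $f$ from $B$ to a finite group $Q$ with
$f(g)\neq1$. The homomorphisms $f\alpha^i$ $(i\in\Z)$ all agree on $A$, so
each is determined by its values on $y_0,\ldots,y_{n-1}$. At most $|Q|^n$ of
them are therefore distinct. As $\alpha$ is invertible, it follows that
$f\alpha^d=f$ for some $d\geq1$. Consequently
$$
bt^{di}\mapsto f(b)\qquad(b\in B,\ i\in\Z)
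$$
is a homomorphism to $Q$ from the subgroup $B\langle t^d\rangle$, which has
index $d$ in $\hat G$. Its kernel has finite index in $\hat G$ and does not
contain $g$. \hfill$\square$

\heading{5 Proof of Theorem 3}

Let $\theta$ be admissible, but not necessarily strict, and define $m_j,M_j$
as in \S2. We call $m_j$ the {\it height} of the $j$th term of $W$. Say that
$W$ has the {\it letterwise max-min property} if, for some such $\theta$,
there are letters $c,e$ occurring in $W$ (possibly equal) such that exactly
one of the occurrences of $c^{\pm1}$ is lowest among them, and exactly one
of the occurrences of $e^{\pm1}$ is highest among them. In the situation of
(1) this holds with $c=x_1$ and $e=x_k$.

As before we may assume that $\theta\geq0$. Take $p,q$ to be the indicator
functions of $c,e$, choose an integer $N>\max\phi-\min\phi$, and modify
$\sigma$ by putting
$$
\sigma(x)=y^{p(x)}\,x\,t^{\theta(x)}\,y_N^{q(x)}\qquad(x\in\x).
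$$
The calculation in Lemma 1 gives (2) with $y_{M_j+N}$ in place of $y_{M_j}$.
Every subscript $M_j+N$ exceeds every subscript $m_i$. Hence the least
subscript which occurs comes only from the lowest occurrence of $c^{\pm1}$,
the greatest comes only from the highest occurrence of $e^{\pm1}$, and these
two subscripts differ. Conjugate by a power of $t$ to make the least
subscript $0$. After inverting if necessary and permuting cyclically,
$\sigma(R)$ takes the form $S$ of Lemma 2, and its normal closure has not
changed. We still have $\pi\sigma=\id_A$, so the proofs of Theorems 2 and 1
apply word for word. \hfill$\square$

\medskip
\noindent{\bf Remark 1} The letterwise property is strictly weaker than the
unique max-min property. Let
$$
W=uvu^{-1}v^{-1}(uwu^{-1}w^{-1})^2.
$$
With all weights $1$, the two occurrences of $v^{\pm1}$ have different
heights, so we can take $c=e=v$. For any weight function, however, the only
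values that $\phi$ can take just once on $\{1,\ldots,12\}$ are
$\phi(2)=\phi(1)+\theta(v)$ and $\phi(3)=\phi(4)+\theta(v)$. A unique
maximum thus needs $\theta(v)>0$, and a unique minimum needs $\theta(v)<0$.

\medskip
\noindent{\bf Remark 2} In [8, Remark 3] the unique maximum or minimum is
allowed to be a plateau, consisting of one term of weight $0$, and one case
of this variant is left as an exercise. For $r>2$ such a term is the unique
highest, or lowest, occurrence of its letter. So Theorem 3 covers this
variant too.

\heading{References}

\noindent[1] G. Baumslag and D. Solitar, Some two-generator one-relator
non-Hopfian groups, {\it Bull. Amer. Math. Soc.} {\bf 68} (1962), 199--201.

\noindent[2] K. S. Brown, Trees, valuations, and the Bieri--Neumann--Strebel
invariant, {\it Invent. Math.} {\bf 90} (1987), 479--504.

\noindent[3] K. W. Gruenberg, Residual properties of infinite soluble
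groups, {\it Proc. London Math. Soc.} (3) {\bf 7} (1957), 29--62.

\noindent[4] M. Linton, Embedding finitely generated free-by-cyclic groups
in \{finitely generated free\}-by-cyclic groups, arXiv:2510.10178.

\noindent[5] W. Magnus, \"Uber diskontinuierliche Gruppen mit einer
definierenden Relation (Der Freiheitssatz), {\it J. Reine Angew. Math.}
{\bf 163} (1930), 141--165.

\noindent[6] A. I. Mal'cev, On homomorphisms onto finite groups,
{\it Ivanov. Gos. Ped. Inst. Uchen. Zap.} {\bf 18} (1958), 49--60.

\noindent[7] D. I. Moldavanskii, Certain subgroups of groups with one
defining relation, {\it Sibirsk. Mat. Zh.} {\bf 8} (1967), 1370--1384.

\noindent[8] S. J. Pride, On the residual finiteness and other properties of
(relative) one-relator groups, {\it Proc. Amer. Math. Soc.} {\bf 136}
(2008), 377--386; arXiv:0706.3338.

\noindent[9] M. Sapir and I. \v{S}pakulov\'a, Almost all one-relator groups
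with at least three generators are residually finite, {\it J. Eur. Math.
Soc.} {\bf 13} (2011), 331--343; arXiv:0809.4693.

\noindent[10] D. T. Wise, {\it The Structure of Groups with a Quasiconvex
Hierarchy}, Annals of Mathematics Studies {\bf 209}, Princeton University
Press, 2021.

\end{document}
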